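\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\fl}{\mathfrak{f}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Spe}{\mathrm{Sp}_{\mathrm{ess}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Critical $\delta$-interactions on rough boundaries]{Dirac operators with delta interactions on rough boundaries: the regularity threshold for critical couplings}
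\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\rr^3$ be a bounded domain with normal $N$, and let $H_\kappa=H+(\epsilon+\mu\beta+\eta\,\alpha\cdot N)\delta_{\partial\Omega}$, where $H$ is the free Dirac operator. Benhellal proved that $H_\kappa$ is self-adjoint if $\Omega$ is Lipschitz, $N\in\mathrm{VMO}$ and $\epsilon^2-\mu^2-\eta^2\neq0,4$. We remove the Lipschitz condition and the restriction at $0$, and we find the regularity that is needed at the critical value $4$. For a regular modulus of continuity $\omega$, the critical operator is essentially self-adjoint on every $C^1$ domain whose normal has second differences $O(\omega)$ if and only if $\int_0^1dt/\omega(t)=\infty$. Thus a log-Lipschitz normal suffices, whereas earlier results required a $C^2$ boundary. On the other hand, there is a domain of class $C^{1,a}$ for all $a<1$ on which every critical coupling has infinite deficiency indices.
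\end{abstract}

\maketitle

\section{Introduction}

Fix $m>0$ and let $H=-i\alpha\cdot\nabla+m\beta$ be the free Dirac operator in $L^2(\rr^3)^4$, with domain $H^1(\rr^3)^4$. Our matrices are
\[
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\ \
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\ \
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\ \
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\ \
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
For a bounded domain $\Omega$ with boundary $\Sigma$ and outward unit normal $N$, we study
\[
H_\kappa=H+A_\kappa\delta_\Sigma,\qquad A_\kappa=\epsilon I_4+\mu\beta+\eta(\alpha\cdot N),\qquad \kappa=(\epsilon,\mu,\eta)\in\rr^3 .
\]
The three terms are the electrostatic, Lorentz scalar and magnetic $\delta$-interactions. We use the realization of Arrizabalaga, Mas and Vega \cite{AMV}, recalled in \eqref{dom}. As in \cite{B1} we write $\sgn(\kappa)=\epsilon^2-\mu^2-\eta^2$, and we call $\kappa$ \emph{critical} if $\sgn(\kappa)=4$.

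Our starting point is the main theorem of Benhellal \cite[Theorem 4.1]{B1}. It assumes $\sgn(\kappa)\neq0,4$ and
\begin{itemize}
\item[(H1)] $\Omega$ is Lipschitz and $N\in\mathrm{VMO}(\Sigma)^3$.
\end{itemize}
It gives the self-adjointness of $H_\kappa$, a Krein formula, the essential spectrum and a symmetry of the eigenvalues. The same paper proves self-adjointness for certain non-critical couplings on uniformly rectifiable (UR) domains. Non-critical couplings on Lipschitz boundaries were studied further by Behrndt, Holzmann, Stelzer and Stenzel \cite{BHSS} and, in the plane, by Benhellal, Pankrashkin and Zreik \cite{BPZ}.

For critical couplings, the results known to us all require at least a $C^2$ boundary. On such boundaries, essential self-adjointness was proved by Ourmi\`eres-Bonafos and Vega \cite{OBV} and by Behrndt and Holzmann \cite{BH} for $\kappa=(\pm2,0,0)$, and by Benhellal \cite{B2} for all critical $\kappa$. The later treatments of the critical case in \cite{BHSS,BP,BBHP} concern smooth surfaces, and it is suggested in \cite[Section 3]{B1} that $C^2$ regularity may be necessary. This leaves two questions about the cases that \cite[Theorem 4.1]{B1} excludes.
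\begin{itemize}
\item[(Q1)] Can one dispense with the Lipschitz condition and with the condition $\sgn(\kappa)\ne0$?
\item[(Q2)] If $\sgn(\kappa)=4$, does (H1) imply essential self-adjointness? If it does not, how much regularity is needed?
\end{itemize}

Theorem \ref{thmA} answers (Q1). The conclusions hold on any UR domain under one spectral condition on $\kappa$. On regular Semmes--Kenig--Toro (SKT) domains, and so under (H1), this condition is just $\sgn(\kappa)\neq4$. This part is a short variation on the Fredholm arguments of \cite{AMV,B1,BHSS,BPZ}.

Our main result is the answer to (Q2). Let $\omega$ be a regular modulus of continuity. We say that $\Omega$ is of class $Z^{1,\omega}$ if $\Sigma$ is locally the graph of a $C^1$ function whose gradient has second differences $O(\omega)$; see Definition \ref{defZ}. Theorems \ref{thmB} and \ref{thmC} show that, for each critical $\kappa$,
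\begin{equation}\label{main}
H_\kappa\text{ is essentially self-adjoint for every $\Omega$ of class }Z^{1,\omega}
\iff \int_0^1\frac{dt}{\omega(t)}=\infty .
\end{equation}
The condition on the right is Osgood's condition. For $\omega(t)\sim t\log^p(1/t)$ it means $p\le1$. So $C^2$ regularity is not necessary: a $C^{1,1}$ boundary is enough, and so is a log-Lipschitz normal, for which the curvature need not exist. However, (H1) is not enough, and neither is $C^{1,a}$ regularity for all $a<1$. When the integral converges, our example has deficiency indices $(\infty,\infty)$ for all critical $\kappa$ at once.

Let us describe the method. The proofs for $C^2$ boundaries use the fact that the anticommutator of $\alpha\cdot N$ with the Cauchy operator maps $H^{-1/2}(\Sigma)^4$ to $H^{1/2}(\Sigma)^4$. Up to a factor $\alpha\cdot N$ and lower order terms, this anticommutator is a symmetric operator $B$ of the type introduced by Kerzman and Stein \cite{KS}. We replace the mapping property by a study of the \emph{flux} $\im\langle Bg,g\rangle$, where $g\in H^{-1/2}$ and $Bg\in H^{1/2}$. Under Osgood's condition the flux vanishes. To see this we combine the idea of Carleman's criterion for Jacobi matrices (see \cite{Akh}) with a commutator estimate in the spirit of Constantin, E and Titi \cite{CET}. For the converse we use a cylinder over a curve whose tangent angle is perturbed by a lacunary series. The linearization of the Cauchy integral at the circle is, classically, of Hankel type. For our curve it becomes a Jacobi matrix on a tree (for such matrices see \cite{KSz}). We choose its coefficients so that the usual recursion for Green functions on a tree has a positive solution at energy zero, and this produces a non-zero flux. The passage between different critical couplings uses a gauge transformation as in Mas \cite{Mas} and the congruence transform of Duran and Pankrashkin \cite{DP}.

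\medskip
\textbf{Structure of the paper.} Section \ref{sec2} fixes the classes of domains and defines $H_\kappa$. Section \ref{sec3} contains the kernel estimates and reduces the critical problem to the flux of $B$. In Section \ref{sec4} we state and prove the three theorems.

\section{Preliminaries}\label{sec2}

\subsection{Notation and definitions}
We put $\Omega_+=\Omega$, $\Omega_-=\rr^3\setminus\overline\Omega$ and $n=\alpha\cdot N$. Thus $n^2=1$ and $n\beta=-\beta n$. Scalar products, and the dualities extending them, are linear in the first argument. We write $\tau_uf=f(\cdot-u)$. The letter $C$ denotes constants, and H\"older norms include the supremum norm.

We always assume that $\Omega$ is a bounded UR domain with $\partial\Omega=\partial\overline\Omega$, as in \cite[Section 2]{B1}. This means that $\Sigma$ is Ahlfors--David regular, has big pieces of Lipschitz images, and agrees almost everywhere with the measure theoretic boundary. A regular SKT domain is a two-sided NTA domain with Ahlfors--David regular boundary and normal in VMO; see \cite{HMT}. Such domains are UR and need not be Lipschitz. They include all domains satisfying (H1).

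\begin{definition}\label{defZ}
A function $\omega:(0,\infty)\to(0,\infty)$ is a regular modulus if $\omega(t)/t$ is nonincreasing and $\omega(t)/t^\gamma$ is nondecreasing for some $\gamma\in(1/2,1)$. The class $Z^\omega$ consists of the bounded continuous functions $f$ on $\rr^q$ with
\[
|f(x+u)-2f(x)+f(x-u)|\le C\omega(|u|)\qquad\text{for all }x,u .
\]
The domain $\Omega$ is of class $Z^{1,\omega}$ if near each boundary point it is, up to a rigid motion, the subgraph of a compactly supported $h\in C^1(\rr^2)$ with $\nabla h\in Z^\omega$.
\end{definition}

Examples are $t^a$ with $1/2<a\le1$, and $t\log^p(c+1/t)$ with $p\geq0$ and $c$ large. A $C^1$ domain with $|N(x)-N(y)|\le C\omega(|x-y|)$ is of class $Z^{1,\omega}$.

\begin{lemma}\label{lemZ}
If $f\in Z^\omega$, then $f\in C^\gamma$ and $\|\tau_uf-f\|_{C^\gamma}\le C\omega(|u|)|u|^{-\gamma}$ for all $u\neq0$.
\end{lemma}

\begin{proof}
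Let $\Delta_j$, $j\ge0$, be smooth radial Littlewood--Paley operators. The $C^\gamma$ norm is equivalent to $\sup_j2^{j\gamma}\|\Delta_jf\|_\infty$. For $j\geq1$ the kernel of $\Delta_j$ is even and has mean zero, so $\Delta_jf$ is an integral of second differences of $f$. Since $\omega(\lambda t)\le\max(1,\lambda)\omega(t)$, we get $\|\Delta_jf\|_\infty\le C\omega(2^{-j})$, and so $f\in C^\gamma$. By Bernstein's inequality,
\[
2^{j\gamma}\|\Delta_j(\tau_uf-f)\|_\infty\le C2^{j\gamma}\omega(2^{-j})\min(1,2^j|u|)\le C\omega(|u|)|u|^{-\gamma}.
\]
The last step uses the monotonicity of $\omega(t)/t^\gamma$ if $2^{-j}\le|u|$, and that of $\omega(t)/t$ otherwise.
\end{proof}

\subsection{Integral operators associated to $H$}
Let $z\notin(-\infty,-m]\cup[m,\infty)$ and $k=\sqrt{z^2-m^2}$ with $\im k>0$. Set
\[
\phi^z(x)=\frac{e^{ik|x|}}{4\pi|x|}\Big(z+m\beta+(1-ik|x|)\,i\alpha\cdot\frac{x}{|x|^2}\Big),\qquad \phi_*(x)=\frac{i\alpha\cdot x}{4\pi|x|^3}.
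\]
Let $\Phi^zg(x)=\int_\Sigma\phi^z(x-y)g(y)\,dS(y)$ for $x\notin\Sigma$. Let $C_\Sigma^z$ and $W$ be the principal value operators on $\Sigma$ with kernels $\phi^z(x-y)$ and $\phi_*(x-y)$. (Our $W$ is called $\tilde W$ in \cite{B1}.) We drop the superscript when $z=0$. We take the following facts from \cite[Section 2 and Proposition 4.2]{B1}, where they are derived with the help of \cite{HMT}.

\begin{proposition}\label{known}
The trace $t_\Sigma:H^1(\rr^3)^4\to L^2(\Sigma)^4$ and the operator $\Phi^z:L^2(\Sigma)^4\to L^2(\rr^3)^4$ are bounded. The operators $C^z_\Sigma$ and $W$ are bounded in $L^2(\Sigma)^4$, and $C_\Sigma$ and $W$ are self-adjoint. The nontangential limits of $\Phi^zg$ from $\Omega_\pm$ are $(C_\Sigma^z\mp\frac i2n)g$, and
\begin{equation}\label{square}
(nC_\Sigma^z)^2=(nW)^2=-\tfrac14 .
\end{equation}
If $\Omega$ is a regular SKT domain, then $nW+Wn$ is compact.
\end{proposition}

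By Ahlfors regularity, kernels of size $O(|x-y|^{-1})$ define compact operators in $L^2(\Sigma)^4$. So $C_\Sigma^z-W$ is compact. Fubini's theorem gives $\Phi^z=(t_\Sigma(H-\bar z)^{-1})^*$. Since $\Phi^*\Phi$ has kernel $e^{-m|x-y|}/(4\pi|x-y|)$, the trace is compact too. We also have
\begin{equation}\label{zdep}
\Phi^z-\Phi=z(H-z)^{-1}\Phi,\qquad t_\Sigma(\Phi^z-\Phi)=C^z_\Sigma-C_\Sigma .
\end{equation}
The first formula follows from the resolvent identity. The second holds for bounded densities $g$, for which $(\Phi^z-\Phi)g$ is continuous on $\rr^3$, and then by density.

As $H\Phi g=g\,\delta_\Sigma$ in the sense of distributions, a sum $u+\Phi g$ with $u\in H^1(\rr^3)^4$ determines $u$ and $g$. We define $H_\kappa(u+\Phi g)=Hu$ on
\begin{equation}\label{dom}
\dom H_\kappa=\big\{u+\Phi g:\ u\in H^1(\rr^3)^4,\ g\in L^2(\Sigma)^4,\ g+A_\kappa(t_\Sigma u+C_\Sigma g)=0\big\}.
\end{equation}
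If $\sgn(\kappa)\ne0$, the condition reads $t_\Sigma u=-\Lambda_\kappa g$, where
\[
\Lambda_\kappa^z=A_\kappa^{-1}+C^z_\Sigma=\frac{\epsilon-\mu\beta-\eta n}{\sgn(\kappa)}+C_\Sigma^z ,
\]
so this is the operator of \cite{B1}. Since $\Phi^*=t_\Sigma H^{-1}$, we have Green's formula
\begin{equation}\label{green}
\langle Hu,v+\Phi f\rangle-\langle u+\Phi g,Hv\rangle=\langle t_\Sigma u,f\rangle-\langle g,t_\Sigma v\rangle .
\end{equation}
The right side equals $\langle t_\Sigma u+C_\Sigma g,f\rangle-\langle g,t_\Sigma v+C_\Sigma f\rangle$. Hence the densely defined operator $H_\kappa$ is symmetric.

Finally, the \emph{Kerzman--Stein operator} is $B=W+nWn$. By \eqref{square},
\begin{equation}\label{Balg}
B=W-\tfrac14W^{-1},\qquad WB=W^2-\tfrac14,\qquad nB=nW+Wn .
\end{equation}

\section{Main tools}\label{sec3}

In this section $\Omega$ is of class $C^{1,\gamma}$ with $1/2<\gamma<1$, and $\delta=(\gamma-1/2)/3$.

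\subsection{Negligible operators and the flux}
We write $\HH^s$ for the Sobolev space of scalar or vector functions on $\Sigma$, on a closed curve, or on $\rr^q$ with $q\in\{1,2\}$, according to the context. An operator is \emph{tame} if it is bounded in $\HH^s$ for $|s|\le1/2$. It is \emph{negligible} if it is bounded from $\HH^{-1/2}$ to $\HH^{1/2}$. Multiplication by a $C^\gamma$ function, such as $n$, is tame. If $T$ is tame and symmetric in $L^2$, we set
\[
\DD(T)=\{g\in\HH^{-1/2}:Tg\in\HH^{1/2}\},\qquad \fl_T(g)=\im\langle Tg,g\rangle\quad(g\in\DD(T)),
\]
and we call $\fl_T$ the \emph{flux} of $T$. By density, a symmetric negligible operator has zero flux. Adding one to $T$ therefore changes neither $\DD(T)$ nor $\fl_T$.

Let $\mathbb B=\{|\xi|\le5\}\subset\rr^q$. For a function $F$ on $\mathbb B\times\mathbb B$, let $\|F\|_*$ be the least $M$ that bounds $|F|$ and the $\gamma$-H\"older constants of $F$ in each variable, and satisfies
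\[
|F(\xi,\zeta)-F(\xi',\zeta)-F(\xi,\zeta')+F(\xi',\zeta')|\le M|\xi-\xi'|^\gamma|\zeta-\zeta'|^\gamma .
\]
We use two elementary rules. First, $\|FG\|_*\le4\|F\|_*\|G\|_*$. Second, if $\Psi$ is smooth and $U,V$ are $C^\gamma$ maps, then $\|\Psi(U(\xi),V(\zeta))\|_*$ is controlled by the $C^\gamma$ norms of $U,V$ and the $C^2$ norm of $\Psi$ on a ball containing their values.

Fix $\rho\in C_c^\infty(\{1/2<|x|<2\})$ with $\sum_{l\in\mathbb Z}\rho(2^lx)=1$ for $x\ne0$. Let $k$ be a kernel on $\rr^q\times\rr^q$ that vanishes for $|x-y|>R$. We say that $k$ has \emph{order $-\nu$ with constant $M$} if
\begin{equation}\label{order}
\big\|\rho(\xi-\zeta)\,r^qk(x_0+r\xi,x_0+r\zeta)\big\|_*\le Mr^\nu\qquad\text{for all }x_0\in\rr^q,\ 0<r\le 2R.
\end{equation}
For example, a compactly supported kernel $\Psi(U(x),V(y))$, with $\Psi,U,V$ as above, has order $-1$. We call such kernels \emph{regular}.

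Let $E_0$ be the orthogonal projection of $L^2(\rr^q)$ on frequencies of modulus less than $1$. For $j\ge1$, let $E_j$ be the projection on frequencies of modulus in $[2^{j-1},2^j)$.

\begin{lemma}\label{lemK}
Let $T$ have a kernel of order $-\nu$ with constant $M$, where $\gamma\le\nu\le1$. Then
\begin{equation}\label{blocks}
2^{(j+k)/2}\|E_jTE_k\|\le CM\,2^{(1-\nu)\min(j,k)}\,2^{-2\delta|j-k|},\qquad j,k\geq0,
\end{equation}
where $C$ depends only on $\gamma$ and $R$. The operator $T$ is tame and bounded from $\HH^{-\delta}$ to $\HH^{1/2}$. If $\nu=1$, it is negligible.
\end{lemma}

\begin{proof}
Write $T=\sum T_r$ over $r=2^{-l}\le2R$, where the kernel of $T_r$ is that of $T$ multiplied by $\rho((x-y)/r)$. Let $|u|,|v|\le r$. The kernel of $(\tau_u-1)T_r(\tau_v-1)$ vanishes for $|x-y|>4r$, and by \eqref{order} it is bounded by $Mr^{\nu-q}(|u|/r)^\gamma(|v|/r)^\gamma$. The corresponding bounds hold when one or both differences are omitted. Schur's test and $\|\tau_u-1\|\le2$ now give, for all $u,v$,
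\[
\|(\tau_u-1)T_r(\tau_v-1)\|\le CMr^\nu\min(1,|u|/r)^\gamma\min(1,|v|/r)^\gamma .
\]
Take a Schwartz function $\varphi$ with $\hat\varphi(0)=0$ and $\hat\varphi=1$ on $\{1/2\le|\xi|\le1\}$. Then $E_j=E_j\int\varphi(u)(\tau_{2^{-j}u}-1)\,du$ for $j\ge1$. Omitting the difference when an index is $0$, we obtain
\[
\|E_jT_{2^{-l}}E_k\|\le CM2^{-\nu l}\min(1,2^{\gamma(l-j)})\min(1,2^{\gamma(l-k)}).
\]
Suppose $j\le k$; the other case is symmetric. Sum over $l\le j$ using $\nu<2\gamma$, over $j<l\le k$ using $\nu\ge\gamma$, and over $l>k$. The result is
\[
\|E_jTE_k\|\le CM(1+k-j)2^{-\nu j}2^{-\gamma(k-j)}\le CM2^{-\nu j}2^{-(1/2+2\delta)(k-j)},
\]
which is \eqref{blocks}. In particular $\|E_jTE_k\|\le CM2^{-(1/2+2\delta)\max(j,k)}$. So $T$ maps $\HH^{-\delta}$ to $\HH^{1/2}$ and $\HH^{-1/2}$ to $\HH^{\delta}$, and it is tame. For $\nu=1$ the right side of \eqref{blocks} is a bounded matrix on $\ell^2$, so $T$ is negligible.
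\end{proof}

\subsection{The Kerzman--Stein operator}

\begin{lemma}\label{lemS}
{\rm(i)} The operators $C_\Sigma-W$ and $[B,\chi]$, for $\chi\in C^\infty(\rr^3)$, are negligible.

{\rm(ii)} The space $H^1(\rr^3\setminus\Sigma)^4$ consists of the functions $F=u+\Phi g$ with $u\in H^1(\rr^3)^4$ and $g\in\HH^{1/2}$. The traces $F_\pm$ from $\Omega_\pm$ satisfy
\begin{equation}\label{traces}
g=in(F_+-F_-),\qquad t_\Sigma u+C_\Sigma g=\tfrac12(F_++F_-).
\end{equation}

{\rm(iii)} The operators $C_\Sigma$, $W$, $W^{-1}$ and $B$ are tame.
\end{lemma}

\begin{proof}
(i) The kernels of $C_\Sigma-W$ and $[W,\chi]$ are restrictions of kernels $k$ on $\rr^3\times\rr^3$ with $|\partial^ak(X,Y)|\le C_a|X-Y|^{-1-|a|}$ on bounded sets. Take a partition of unity on $\Sigma$ such that any two supports are either disjoint or contained in one graph chart $x\mapsto X(x)$. Disjoint supports give regular kernels. In a common chart put $U(\xi)=(X(x_0+r\xi)-X(x_0))/r$. This map is uniformly Lipschitz and $|U(\xi)-U(\zeta)|\ge|\xi-\zeta|$. So the function in \eqref{order} has the form $r\Psi(\xi,U(\xi),\zeta,U(\zeta))$ with $\Psi$ uniformly bounded in $C^2$. Thus all pieces have order $-1$, and Lemma \ref{lemK} applies. Finally, $[B,\chi]=[W,\chi]+n[W,\chi]n$.

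(ii) For $F\in H^1(\rr^3\setminus\Sigma)^4$, the distribution $HF$ is the sum of an $L^2$ function and $in(F_+-F_-)\delta_\Sigma$. Hence $F=u+\Phi g$ with $g=in(F_+-F_-)$ and $\|u\|_{H^1}\le C\|F\|_{H^1(\rr^3\setminus\Sigma)}$. Every $g\in\HH^{1/2}$ arises in this way: extend $-ing$ into $\Omega_+$ and take $F=0$ in $\Omega_-$. So $\Phi$ is bounded from $\HH^{1/2}$ to $H^1(\rr^3\setminus\Sigma)^4$. Sobolev traces agree with nontangential limits when the latter exist, so Proposition \ref{known} gives \eqref{traces}.

(iii) By the proof of (ii), $C_\Sigma$ is bounded in $\HH^{1/2}$. It is tame by duality and interpolation. Now use (i) and $W^{-1}=-4nWn$.
\end{proof}

Next we examine how $B$ depends on the surface. Fix a rigid motion $\mathcal R$ and a real even $\chi_0\in C_c^\infty(\rr^2)$ equal to $1$ on the unit disc. For $h:\rr^2\to\rr$ with $\nabla h\in C^\gamma$, put $X(x)=\mathcal R(x,h(x))$ and $J=(1+|\nabla h|^2)^{1/2}$. Let $n(x)$ be the matrix $\alpha\cdot N$ of this graph at $X(x)$. Let $B_h$ be the symmetric operator on $\rr^2$ with kernel
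\[
b_h(x,y)=\chi_0(x-y)\sqrt{J(x)J(y)}\,\big[\phi_*(X(x)-X(y))+n(x)\phi_*(X(x)-X(y))n(y)\big].
\]
Clearly
\begin{equation}\label{cov}
\tau_uB_h\tau_{-u}=B_{\tau_uh}.
\end{equation}
Also $b_h=0$ when $h$ is affine, because $\alpha\cdot N$ anticommutes with $\alpha\cdot Z$ for $Z\perp N$.

\begin{lemma}\label{lemG}
If $\|\nabla h\|_{C^\gamma},\|\nabla\tilde h\|_{C^\gamma}\le L$, then $b_h-b_{\tilde h}$ has order $-\gamma$ with constant $C_L\|\nabla h-\nabla\tilde h\|_{C^\gamma}$. In particular $b_h$ has order $-\gamma$.
\end{lemma}

\begin{proof}
Fix $x_0$ and $r$. Put $p=\nabla h(x_0)$, write $h(x_0+r\xi)=h(x_0)+r(p\cdot\xi+e(\xi))$, and let $V=(e,\nabla e)$. The pair $(p,V)$ depends linearly on $h$, and
\begin{equation}\label{pV}
|p|\le\|\nabla h\|_{C^\gamma},\qquad \|V\|_{C^\gamma(\mathbb B)}\le Cr^\gamma\|\nabla h\|_{C^\gamma}.
\end{equation}
Since $\phi_*$ is homogeneous of degree $-2$, the function in \eqref{order} for $b_h$ equals
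\[
\chi_0(r(\xi-\zeta))\,\Psi(p,\xi,\zeta,V(\xi),V(\zeta)),
\]
with a smooth $\Psi$ independent of $h$, $x_0$ and $r$. The first factor has bounded norm $\|\cdot\|_*$. Affine functions give the zero kernel, so $\Psi(p,\xi,\zeta,0,0)=0$ for all $p$, and the same is true of $\partial_p\Psi$. By Taylor's formula, $\partial_p\Psi$ is a sum of smooth functions multiplied by components of $V(\xi)$ or $V(\zeta)$.

Differentiate $\Psi$ along the segment from $\tilde h$ to $h$, and let $(\dot p,\dot V)$ be the pair attached to $h-\tilde h$. By our two rules, the derivative has norm $\|\cdot\|_*$ at most $C_L(|\dot p|\,\|V\|_{C^\gamma}+\|\dot V\|_{C^\gamma})$. By \eqref{pV} this is at most $C_Lr^\gamma\|\nabla h-\nabla\tilde h\|_{C^\gamma}$. Integration along the segment proves the first claim. For the second take $\tilde h=0$.
\end{proof}

\begin{corollary}\label{corloc}
The operator $B$ is bounded from $\HH^{-\delta}$ to $\HH^{1/2}$. If $\Sigma$ is covered by graph charts whose functions $h$ satisfy $\fl_{B_h}=0$, then $\fl_B=0$.
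\end{corollary}

\begin{proof}
Choose finitely many real $\chi_a\in C_c^\infty(\rr^3)$ with $\sum\chi_a^2=1$ on $\Sigma$, each supported in a ball of diameter less than $1$ in which $\Sigma$ coincides with one of the graphs. Let $\chi$ be one of them. Let $\tilde\chi$ be a cutoff in the same ball, equal to $1$ near $\operatorname{supp}\chi$. Identify a function $g$ supported in this part of $\Sigma$ with $\sqrt J\,g\circ X$. This preserves scalar products and the spaces $\HH^s$, $|s|\le1/2$, and it gives $\tilde\chi B\chi=\tilde\chi B_h\chi$. The operator $(1-\tilde\chi)B\chi=(1-\tilde\chi)[B,\chi]$ is negligible. So is $(1-\tilde\chi)B_h\chi$, whose kernel is regular. The first claim now follows from Lemmas \ref{lemK} and \ref{lemG}.

Let $g\in\DD(B)$. Then $B\chi g=\chi Bg+[B,\chi]g\in\HH^{1/2}$. Hence $\chi g\in\DD(B_h)$ and $\fl_B(\chi g)=\fl_{B_h}(\chi g)=0$. The operator $B-\sum\chi_aB\chi_a=\sum\chi_a[\chi_a,B]$ is symmetric and negligible, so $\fl_B(g)=\sum\fl_B(\chi_ag)=0$.
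\end{proof}

\subsection{Critical parameters}
The operator $t_\Sigma H^{-1}$ maps $L^2(\rr^3)^4$ onto $\HH^{1/2}$. Its adjoint extends $\Phi$ to an injective operator on $\HH^{-1/2}$ with closed range. Formulas \eqref{zdep} and \eqref{green} extend to densities in $\HH^{-1/2}$. Let $H_\kappa^\circ$ be the restriction of $H_\kappa$ to $\dom H_\kappa\cap H^1(\rr^3\setminus\Sigma)^4$. By \eqref{traces}, it is the usual transmission operator, defined on $H^1(\rr^3\setminus\Sigma)^4$ by the condition
\begin{equation}\label{trans}
(2i+nA_\kappa)F_+=(2i-nA_\kappa)F_- .
\end{equation}

\begin{proposition}\label{propcrit}
Let $\sgn(\kappa)=4$.
\begin{itemize}
\item[(i)] The operators $H_\kappa$ and $H^\circ_\kappa$ have the same closure. Their adjoint acts by $u+\Phi g\mapsto Hu$ on
\begin{equation}\label{max}
\dom H_\kappa^*=\{u+\Phi g:\ u\in H^1(\rr^3)^4,\ g\in\HH^{-1/2},\ t_\Sigma u=-\Lambda_\kappa g\}.
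\end{equation}
Moreover $H_\kappa\ne H_\kappa^*$.
\item[(ii)] The deficiency indices of $H_\kappa$ are the same for all critical $\kappa$.
\item[(iii)] If $\fl_B=0$, both indices vanish. If $\fl_B$ is positive definite on one infinite-dimensional subspace of $\DD(B)$ and negative definite on another, both indices are infinite.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Write $\Lambda=\Lambda_\kappa$, and let $S\subset H_\kappa^\circ$ be the restriction of $H$ to $\ker t_\Sigma$. Then $\ker S^*=(\ker t_\Sigma H^{-1})^\perp=\Phi\HH^{-1/2}$. Since $H$ is invertible, $\dom S^*=H^1(\rr^3)^4\dotplus\Phi\HH^{-1/2}$ and $S^*(u+\Phi g)=Hu$. By \eqref{green}, $u+\Phi g$ lies in $\dom(H_\kappa^\circ)^*$ if and only if $\langle t_\Sigma u,f\rangle+\langle g,\Lambda f\rangle=0$ for all $f\in\HH^{1/2}$. So the right side of \eqref{max} is $\dom(H_\kappa^\circ)^*$.

Put $K=\Lambda(\Lambda-\epsilon/2)$. Since $\beta$ anticommutes with $W$ and $n$, Lemma \ref{lemS} and \eqref{Balg} show that $K$ differs by a negligible operator from
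\[
\Big(W-\frac{\mu\beta+\eta n}{4}\Big)^2-\frac{\epsilon^2}{16}=W^2-\frac14-\frac\eta4(nW+Wn)=\Big(W-\frac\eta4n\Big)B .
\]
So the symmetric operator $K$ maps $\HH^{-\delta}$, and in particular $L^2$, boundedly to $\HH^{1/2}$. For $g\in\DD(\Lambda)$ and $f\in\DD(\Lambda)\cap L^2$ we obtain
\[
\tfrac\epsilon2\langle\Lambda g,f\rangle=\langle\Lambda g,\Lambda f\rangle-\langle Kg,f\rangle=\langle\Lambda g,\Lambda f\rangle-\langle g,Kf\rangle=\tfrac\epsilon2\langle g,\Lambda f\rangle .
\]
As $\epsilon\neq0$, formula \eqref{green} gives $(H_\kappa^\circ)^*\subset H_\kappa^*$. The reverse inclusion is trivial.

Suppose $H_\kappa=H_\kappa^*$. Then $\DD(\Lambda)\subset L^2$. Now $\Lambda-\epsilon/2$ maps $\HH^{-\delta}$ into $\DD(\Lambda)$, hence boundedly into $L^2$ by the closed graph theorem. So it is compact in $L^2$. Adding its conjugate by $\beta$, we find that $\epsilon+\mu\beta$ is compact, which is false.

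(ii) Since $\epsilon^2-\mu^2=4+\eta^2$, we can write $\epsilon+\mu\beta=\lambda e^{2t\beta}$ with $\lambda,t\in\rr$ and $\lambda^2=4+\eta^2$. Then $nA_\kappa=e^{-t\beta}(\eta+\lambda n)e^{t\beta}$. The number $c=(2i-\eta)/\lambda$ has modulus $1$, and
\[
2i-\eta-\lambda n=c\,(2i+\eta+\lambda n)\,n .
\]
The matrix $2i+\eta+\lambda n$ is invertible, so \eqref{trans} is equivalent to $e^{t\beta}F_+=n\,ce^{t\beta}F_-$. Let $Q$ be multiplication by $e^{t\beta}$ in $\Omega_+$ and by $ce^{t\beta}$ in $\Omega_-$. Let $T$ act as $-i\alpha\cdot\nabla$ in $\Omega_\pm$ on the functions $F\in H^1(\rr^3\setminus\Sigma)^4$ with $F_+=nF_-$. Because $e^{t\beta}\alpha_ke^{t\beta}=\alpha_k$, we have $H^\circ_\kappa=Q^*TQ+m\beta$. Hence $Q$ maps $\dom H_\kappa^*$ bijectively onto $\dom T^*$, and
\[
\im\langle H_\kappa^*\varphi,\varphi\rangle=\im\langle T^*Q\varphi,Q\varphi\rangle .
\]
By von Neumann's formula, the deficiency indices are the suprema of the dimensions of the subspaces on which this form is positive, respectively negative, definite. Since $T$ does not depend on $\kappa$, (ii) follows.

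(iii) Let $\kappa_\pm=(\pm2,0,0)$ and $P_\pm=W\pm\frac12$. The difference $\Lambda_{\kappa_\pm}-P_\pm$ is symmetric and negligible. By (i), the densities $g$ of the elements $\varphi=u+\Phi g$ of $\dom H^*_{\kappa_\pm}$ fill $\DD(P_\pm)$, and
\begin{equation}\label{fluxH}
\im\langle H_{\kappa_\pm}^*\varphi,\varphi\rangle=\im\langle t_\Sigma u,g\rangle=-\fl_{P_\pm}(g).
\end{equation}
By \eqref{Balg}, $B=2P_+-P_+W^{-1}P_+$. So $\DD(P_+)\subset\DD(B)$, and $\fl_B=2\fl_{P_+}$ on $\DD(P_+)$. With (ii), this proves the first assertion.

Now let $f\in\DD(B)$ and $g_\pm=P_\mp f$. Then $P_\pm g_\pm=WBf\in\HH^{1/2}$ and $g_++g_-=2Wf$. Therefore
\[
\fl_{P_+}(g_+)+\fl_{P_-}(g_-)=2\im\langle Bf,W^2f\rangle=2\im\langle Bf,\tfrac14f+WBf\rangle=\tfrac12\fl_B(f).
\]
Using a linear right inverse of $t_\Sigma$, we get a linear map from $\DD(B)$ to $\dom(H_{\kappa_+}\oplus H_{\kappa_-})^*$ under which the sum of the forms \eqref{fluxH} becomes $-\frac12\fl_B$. Under the second hypothesis, both indices of $H_{\kappa_+}\oplus H_{\kappa_-}$ are thus infinite. By (ii) the same holds for every critical $H_\kappa$.
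\end{proof}

\section{Delta interactions of non-critical and critical strength}\label{sec4}

\subsection{$\delta$-interactions supported on the boundary of a UR domain}

\begin{theorem}\label{thmA}
Let $\Omega$ be a bounded UR domain, and let $\kappa\in\rr^3$ satisfy
\begin{equation}\label{H2}
\epsilon^2-\mu^2\notin\Spe\big((4W-\eta n)^2\big).
\end{equation}
Then $H_\kappa$ is self-adjoint and the following hold.
\begin{itemize}
\item[(i)] For $z\in\cc\setminus\rr$, the operator $\Theta_\kappa^z=I+A_\kappa C_\Sigma^z$ is invertible in $L^2(\Sigma)^4$, and
\[
(H_\kappa-z)^{-1}=(H-z)^{-1}-\Phi^z(\Theta_\kappa^z)^{-1}A_\kappa t_\Sigma(H-z)^{-1}.
\]
\item[(ii)] $\Spe(H_\kappa)=(-\infty,-m]\cup[m,\infty)$.
\item[(iii)] If $\sgn(\kappa)\ne0$ and $\tilde\kappa=-4(\epsilon,\mu,-\eta)/\sgn(\kappa)$, then $H_\kappa$ and $H_{\tilde\kappa}$ have the same eigenvalues in $(-m,m)$.
\end{itemize}
Condition \eqref{H2} holds whenever $|\epsilon|\le|\mu|$. If $\Omega$ is a regular SKT domain, it is equivalent to $\sgn(\kappa)\ne4$.
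\end{theorem}

\begin{proof}
By \eqref{zdep}, $\dom H_\kappa$ consists of the functions $u+\Phi^zg$ with $\Theta^z_\kappa g=-A_\kappa t_\Sigma u$, and $(H_\kappa-z)(u+\Phi^zg)=(H-z)u$. In particular $\ker(H_\kappa-z)=\Phi^z\ker\Theta_\kappa^z$. By \eqref{square},
\begin{equation}\label{conj}
n\Theta^z_\kappa(C_\Sigma^z)^{-1}n=nA_\kappa n-4C^z_\Sigma .
\end{equation}
This is a compact perturbation of $\epsilon-Y$, where $Y=\mu\beta+4W-\eta n$ is self-adjoint. Since $Y^2=\mu^2+(4W-\eta n)^2$, condition \eqref{H2} gives $\epsilon\notin\Spe(Y)$. So $\Theta_\kappa^z$ is Fredholm of index zero. For $z\notin\rr$ it is injective, because $H_\kappa$ is symmetric, and hence invertible. It follows that $H_\kappa-z$ is onto, with the inverse given in (i). Thus $H_\kappa$ is self-adjoint. The compactness of the trace and Weyl's theorem give (ii). For (iii), note that $A_{\tilde\kappa}=-4(nA_\kappa n)^{-1}$, so the right side of \eqref{conj} equals $nA_\kappa n\,\Theta^z_{\tilde\kappa}$.

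By \eqref{square}, $(4nW-\eta)(4nW+\eta)=-4-\eta^2$. So the self-adjoint operator $4W-\eta n$ is invertible, and \eqref{H2} holds if $\epsilon^2\le\mu^2$. On a regular SKT domain $B$ is compact, and by \eqref{Balg} so is $(4W-\eta n)^2-(4+\eta^2)$. This proves the last claim.
\end{proof}

\subsection{Critical $\delta$-interactions under Osgood's condition}

\begin{theorem}\label{thmB}
Let $\omega$ be a regular modulus with $\int_0^1dt/\omega(t)=\infty$, let $\Omega$ be of class $Z^{1,\omega}$, and let $\sgn(\kappa)=4$. Then $H_\kappa$ and $H^\circ_\kappa$ are essentially self-adjoint, and their closure has the domain \eqref{max}. For $z\in\cc\setminus\rr$, the map $\Lambda^z_\kappa:\DD(\Lambda_\kappa)\to\HH^{1/2}$ is bijective and
\[
(\overline{H_\kappa}-z)^{-1}=(H-z)^{-1}-\Phi^z(\Lambda_\kappa^z)^{-1}t_\Sigma(H-z)^{-1}.
\]
\end{theorem}

Taking the closure is necessary, by Proposition \ref{propcrit}(i). Statement (ii) of Theorem \ref{thmA} does not carry over, since it fails for critical couplings already on smooth surfaces \cite{BP}. The key step is the following.

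\begin{proposition}\label{propflux}
If $\nabla h\in Z^\omega$ and $\int_0^1dt/\omega(t)=\infty$, then $\fl_{B_h}=0$.
\end{proposition}

\begin{proof}
Let $\psi$ be a Schwartz function on $\rr^2$ such that $\hat\psi$ is real, is supported in the open unit disc, and satisfies $\hat\psi(0)=1$. Put $S_l=\int\psi(u)\tau_{2^{-l}u}\,du$ for $l\geq0$. Let $g\in\DD(B_h)$. Since $S_lg\to g$ in $\HH^{-1/2}$ and $S_lg\in\HH^{1/2}$,
\begin{equation}\label{Fl}
F_l:=\im\langle B_hg,S_lg\rangle\longrightarrow\fl_{B_h}(g),\qquad 2iF_l=\langle[S_l,B_h]g,g\rangle .
\end{equation}
We have $S_lE_j=0$ for $j>l$. Hence $E_j[S_l,B_h]E_k=0$ if $\min(j,k)>l$.

By \eqref{cov}, $[\tau_u,B_h]=(B_{\tau_uh}-B_h)\tau_u$. By Lemmas \ref{lemZ} and \ref{lemG}, the kernel of $B_{\tau_uh}-B_h$ has order $-\gamma$ with constant $C\omega(|u|)|u|^{-\gamma}$. The regularity of $\omega$ gives
\[
\int|\psi(u)|\,\omega(2^{-l}|u|)\,(2^{-l}|u|)^{-\gamma}\,du\le C\,2^{\gamma l}\omega(2^{-l}).
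\]
The unitary operator $\tau_u$ commutes with $E_k$, so \eqref{blocks} yields
\[
2^{(j+k)/2}\|E_j[S_l,B_h]E_k\|\le C\,2^l\omega(2^{-l})\,2^{-(1-\gamma)(l-\min(j,k))}\,2^{-2\delta|j-k|}.
\]
Put $x_j=2^{-j/2}\|E_jg\|_{L^2}$, so that $\sum x_j^2<\infty$. The commutator $[S_l,B_h]$ is negligible for each $l$, so we may expand $g=\sum E_jg$ in \eqref{Fl}. We obtain
\[
\sum_{l\geq0}\frac{|F_l|}{2^l\omega(2^{-l})}\le C\sum_{j,k}2^{-2\delta|j-k|}x_jx_k\sum_{l\ge\min(j,k)}2^{-(1-\gamma)(l-\min(j,k))}\le C\sum_jx_j^2<\infty .
\]
Osgood's condition says that $\sum_l(2^l\omega(2^{-l}))^{-1}=\infty$. The limit of $F_l$ must therefore be zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lemZ}, $\Omega$ is of class $C^{1,\gamma}$. Proposition \ref{propflux} and Corollary \ref{corloc} give $\fl_B=0$, and Proposition \ref{propcrit} gives the first assertion. By \eqref{zdep}, $\dom\overline{H_\kappa}$ consists of the functions $u+\Phi^zg$ with $g\in\DD(\Lambda_\kappa)$ and $t_\Sigma u=-\Lambda^z_\kappa g$, and $\overline{H_\kappa}-z$ sends such a function to $(H-z)u$. As $\overline{H_\kappa}-z$ is bijective, each $u\in H^1(\rr^3)^4$ corresponds to exactly one $g$. The trace maps onto $\HH^{1/2}$, so $\Lambda_\kappa^z$ is bijective and the formula follows.
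\end{proof}

\subsection{Critical $\delta$-interactions when Osgood's condition fails}

\begin{theorem}\label{thmC}
Let $\omega$ be a regular modulus with $\int_0^1dt/\omega(t)<\infty$. There is a bounded domain of class $Z^{1,\omega}$, whose boundary is $C^1$-diffeomorphic to a sphere, such that $H_\kappa$ has deficiency indices $(\infty,\infty)$ for every $\kappa$ with $\sgn(\kappa)=4$.
\end{theorem}

We may replace $\omega(t)$ by $\min(\omega(t),t^{2/3})$ and $\gamma$ by $\min(\gamma,2/3)$, since this preserves the hypotheses and shrinks the class. Then $Z^\omega\subset C^{2/3}$.

We begin with plane curves. Let $\vartheta\in C^\gamma(\rr)$ be real and $\pi$-periodic, with $\|\vartheta\|_\infty$ small. For $0\le\lambda\le1$ put $\theta_\lambda(s)=s+\lambda\vartheta(s)$. The function $e^{i\theta_\lambda}$ changes sign under a shift by $\pi$, so it has a $2\pi$-periodic primitive $z_\lambda$ of mean zero. This is a simple closed curve in $\cc=\rr^2$, parametrized by arc length and $C^1$-close to the circle $z_0(s)=-ie^{is}$. Define
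\begin{equation}\label{klam}
k_\lambda(s,t)=\frac1\pi\im\frac{e^{i(\theta_\lambda(s)+\theta_\lambda(t))/2}}{z_\lambda(s)-z_\lambda(t)},\qquad \dot k=\partial_\lambda k_\lambda\big|_{\lambda=0}.
\end{equation}
These kernels are real and antisymmetric, they change sign when one variable is shifted by $2\pi$, and $k_0=0$. Let $\mathcal K$ and $\mathcal L$ be the operators with kernels $k_1$ and $\dot k$. They act, by integration over $(0,2\pi)$, on functions with $f(s+2\pi)=-f(s)$. Among these functions are $c_v(s)=\cos(vs)$ for $v\in\{\frac12,\frac32,\dots\}$.

\begin{lemma}\label{lemlin}
{\rm(i)} The operators $\mathcal K$ and $\mathcal L$ are tame, and $\mathcal K-\mathcal L$ is negligible.

{\rm(ii)} If $|a_j|\le C4^{-\gamma j}$ and
\begin{equation}\label{vartheta}
\vartheta(s)=\sum_{j\ge1}2a_j(1-4^{-2j})\sin(4^js),
\end{equation}
then
\begin{equation}\label{hankel}
\mathcal Lc_v=\sum_{j\ge1,\ 4^j>v}a_j\Big(1-\frac{2v}{4^{j}}\Big)c_{4^j-v}.
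\end{equation}
\end{lemma}

\begin{proof}
(i) Localize by a fine partition of unity. Away from the diagonal of the circle, $k_1$ and $\dot k$ are regular. Near it, put $e_\lambda(\xi)=\exp\frac i2\big(r\xi+\lambda(\vartheta(s_0+r\xi)-\vartheta(s_0))\big)$. Then
\[
rk_\lambda(s_0+r\xi,s_0+r\zeta)=\frac1\pi\im\frac{e_\lambda(\xi)e_\lambda(\zeta)}{\int_0^\xi e_\lambda^2-\int_0^\zeta e_\lambda^2}.
\]
For small $r$ the denominator has modulus at least $1/4$ where $\rho(\xi-\zeta)\neq0$. Also $\|\partial_\lambda^ae_\lambda\|_{C^\gamma(\mathbb B)}\le Cr^{a\gamma}$ for $a=0,1,2$. By the chain rule and our two rules for $\|\cdot\|_*$, the localized kernels $\partial_\lambda k_\lambda$ and $\partial^2_\lambda k_\lambda$ have orders $-\gamma$ and $-2\gamma$, uniformly in $\lambda$. Since $k_1-\dot k=\int_0^1(1-\lambda)\partial_\lambda^2k_\lambda\,d\lambda$ and $2\gamma>1$, Lemma \ref{lemK} proves (i).

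(ii) Put $x=(s+t)/2$ and $y=(s-t)/2$. The reciprocal of the fraction in \eqref{klam} is
\[
\int_{-y}^ye^{ir}e^{i\lambda D(r)}\,dr,\qquad D(r)=\vartheta(x+r)-\tfrac12(\vartheta(s)+\vartheta(t)).
\]
Hence $\dot k=-(4\pi\sin^2y)^{-1}\int_{-y}^yD(r)\cos r\,dr$. This is linear in $\vartheta$ and is bounded by $C\|\vartheta\|_{C^{1/2}}|s-t|^{-1/2}$ for $|s-t|\le\pi$. The series \eqref{vartheta} converges in $C^{1/2}$, so we may work term by term. For $\vartheta(s)=e^{ils}$ with $l\ge2$ even,
\[
\int_{-y}^yD(r)\cos r\,dr=l\,e^{ilx}\Big(\frac{\sin((l-1)y)}{l-1}-\frac{\sin((l+1)y)}{l+1}\Big)=-\frac{2l\,e^{ilx}\sin^2y}{l^2-1}\,\frac{d}{dy}\frac{\sin ly}{\sin y}.
\]
Now $\sin ly/\sin y=\sum e^{i(p-v)y}$, where $p,v$ run over the positive half-integers with $p+v=l$. Also $lx+(p-v)y=ps+vt$. Taking imaginary parts, we find that $\vartheta(s)=\sin ls$ gives
\[
\dot k(s,t)=\frac{l}{2\pi(l^2-1)}\sum_{p+v=l}(p-v)\cos(ps+vt).
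\]
This kernel sends $c_v$ to $\frac{l(l-2v)}{2(l^2-1)}c_{l-v}$ if $v<l$, and to $0$ otherwise. Formula \eqref{hankel} follows.
\end{proof}

Formula \eqref{hankel} has the structure of a tree. Let $o=1/2$, $\VV_0=\{o\}$, and
\[
\VV_j=\{4^j-v:\ v\in\VV_0\cup\dots\cup\VV_{j-1}\}\quad(j\geq1),\qquad \VV=\bigcup_{j\geq0}\VV_j .
\]
By induction $\VV_j\subset[4^j/2,4^j)$, so these sets are disjoint. If $w=4^j-v\in\VV_j$ with $j\geq1$, we call $v$ the parent of $w$, write $v=w'$, and set $M_w=a_j(1-2v/4^j)$. A vertex of $\VV_j$ has exactly one child in each later set $\VV_l$. Since $1-2w/4^j=-(1-2v/4^j)$, formula \eqref{hankel} becomes
\begin{equation}\label{tree}
\mathcal Lc_v=\sum_{w:\,w'=v}M_wc_w-M_vc_{v'},\qquad v\in\VV,
\end{equation}
where the last term is absent if $v=o$.

Let $\omega_j=\varepsilon_0\,\omega(4^{-j})$, with a small $\varepsilon_0>0$. Then $4^\gamma\omega_j\le\omega_{j-1}\le4\omega_j$, and our hypothesis gives
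\begin{equation}\label{sum}
\sum_j(4^j\omega_j)^{-1}<\infty .
\end{equation}

\begin{lemma}\label{lemweights}
There are numbers $0<a_j\le8\omega_j$ and a function $G:\VV\to(0,\infty)$, with $G\ge e^{-3}\omega_j$ on $\VV_j$, such that
\begin{equation}\label{riccati}
G(v)=\sum_{w:\,w'=v}\frac{M_w^2}{G(w)}\qquad\text{for all }v\in\VV.
\end{equation}
\end{lemma}

\begin{proof}
Fix $l$ and let $G_l$ be the constant function $\omega_l$ on $[0,1]$. For $j=l,l-1,\dots,1$ define $a_j>0$ and $G_{j-1}$ by
\begin{equation}\label{rec}
a_j^2=(\omega_{j-1}-\omega_j)G_j(1),\qquad G_{j-1}(x)=G_j(x/4)+\frac{a_j^2(1-x/2)^2}{G_j(1-x/4)},\quad 0\le x\le1 .
\end{equation}
By induction $G_j>0$ and $G_j(0)=\omega_j$. We claim that $|(\log G_j)'|\le3$. If this holds for $G_j$, the two positive terms of $G_{j-1}$ have logarithmic derivatives bounded by $3/4$ and $2+3/4$. So it holds for their sum. Consequently $e^{-3}\omega_j\le G_j\le e^3\omega_j$ and $a_j^2\le3e^3\omega_j^2\le64\omega_j^2$.

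Let $l\to\infty$. The Arzel\`a--Ascoli theorem and a diagonal argument give $G_j$ and $a_j$ for all $j$, satisfying \eqref{rec} and these bounds. Put $G(v)=G_j(v/4^j)$ for $v\in\VV_j$. For such $v$ and $l>j$, let $w=4^l-v$. Then \eqref{rec} at $x=v/4^{l-1}$ reads
\[
G_{l-1}(v/4^{l-1})-G_l(v/4^l)=M_w^2/G(w).
\]
Summing over $l>j$ gives \eqref{riccati}, because $G_l\to0$ uniformly.
\end{proof}

From now on $\vartheta$ is given by \eqref{vartheta} with these $a_j$, so $\|\vartheta\|_\infty\le C\varepsilon_0$. Its second differences of step $t$ are bounded by $C\sum_j\omega_j\min(1,4^jt)^2$. We have $\omega(4^{-j})\le\omega(t)(4^jt)^{-1}$ if $4^jt\le1$, and $\omega(4^{-j})\le\omega(t)(4^jt)^{-\gamma}$ otherwise. Hence the sum is at most $C\omega(t)$, and $\vartheta\in Z^\omega$.

\begin{proposition}\label{propsol}
There is $f\in\DD(i\mathcal K)$ with $\fl_{i\mathcal K}(f)<0$.
\end{proposition}

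\begin{proof}
Define $f_o=1$ and $f_w=M_wf_{w'}/G(w)$, and put $p_v=G(v)f_v^2$. By \eqref{riccati},
\begin{equation}\label{kirch}
\sum_{w:\,w'=v}M_wf_w=G(v)f_v,\qquad \sum_{w:\,w'=v}p_w=p_v .
\end{equation}
Each vertex of $\VV_1\cup\dots\cup\VV_j$ has its parent in $\VV_0\cup\dots\cup\VV_{j-1}$. So the sum of $p$ over the first set is at most its sum over the second. That is, $\sum_{v\in\VV_j}p_v\le p_o$. Therefore $f=\sum_{v\in\VV}f_vc_v$ satisfies
\[
\|f\|^2_{\HH^{-1/2}}\le C\sum_j4^{-j}\sum_{v\in\VV_j}\frac{p_v}{G(v)}\le Cp_o\sum_j(4^j\omega_j)^{-1}<\infty ,
\]
by \eqref{sum}. Since $\mathcal L$ is bounded in $\HH^{-1/2}$, we may apply \eqref{tree} term by term. For $v\ne o$, the coefficient of $c_v$ in $\mathcal Lf$ is
\[
M_vf_{v'}-\sum_{w:\,w'=v}M_wf_w=G(v)f_v-G(v)f_v=0,
\]
by \eqref{kirch}. For $v=o$ it is $-G(o)$. Thus $\mathcal Lf=-G(o)c_o\in\HH^{1/2}$, and
\[
\fl_{i\mathcal L}(f)=\operatorname{Re}\langle\mathcal Lf,f\rangle=-\pi G(o)<0 .
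\]
The operator $i\mathcal K-i\mathcal L$ is symmetric and negligible, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1: the domain.} Let $\Gamma$ be the curve $z_1$. Take a smooth closed convex surface whose part in $\{|x_3|\le3\}$ is the unit cylinder. Take a real $\chi_1\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Move each point $(z_0(s),x_3)$ of the cylinder to
\[
\big(z_0(s)+\chi_1(x_3)(z_1(s)-z_0(s)),\,x_3\big),
\]
and leave the other points of the surface fixed. For small $\varepsilon_0$ this map is $C^1$-close to the inclusion, so it is an embedding. Its image $\Sigma$ bounds a $C^1$ domain $\Omega$, and $\Sigma\cap\{|x_3|\le2\}=\Gamma\times[-2,2]$.

To see that $\Omega$ is of class $Z^{1,\omega}$, recall that $Z^\omega\subset C^{2/3}$ and that $t\le C\omega(t)$ for $t\le1$. Let $F\in Z^\omega$. If $\Psi$ is smooth, the second differences of $\Psi\circ F$ are $O(\omega(t)+t^{4/3})$. If $\psi\in C^{1,2/3}$, then $\psi(x\pm u)=\psi(x)\pm D\psi(x)u+O(|u|^{5/3})$, so the second differences of $F\circ\psi$ are $O(\omega(t)+t^{10/9})$. Both compositions are thus locally in $Z^\omega$. By the first rule, $\Sigma$ has local parametrizations $\Xi$ with $D\Xi\in Z^\omega$. After a rotation, $\Xi=(\psi,\Xi_3)$ with $\psi$ a local $C^{1,2/3}$ diffeomorphism. The graph function $h=\Xi_3\circ\psi^{-1}$ has differential $(D\Xi_3\,(D\psi)^{-1})\circ\psi^{-1}$, which is locally in $Z^\omega$ by the two rules. Multiplying $h$ by a cutoff preserves this.

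\emph{Step 2: flux on the curve.} On the cylinder $n$ does not depend on $x_3$. For $Z\in\rr^2\setminus\{0\}$ put
\[
\phi_\Gamma(Z)=\int_\rr\phi_*(Z,x_3)\,dx_3=\frac{i(\alpha_1Z_1+\alpha_2Z_2)}{2\pi|Z|^2}.
\]
Let $B_\Gamma$ be the symmetric operator on $\Gamma$ with kernel $\phi_\Gamma(Z)+n(s)\phi_\Gamma(Z)n(t)$, where $Z=z_1(s)-z_1(t)$. Write $\theta=\theta_1$. In complex notation the normal is $-ie^{i\theta}$. Matrix multiplication shows that the kernel is $\left(\begin{smallmatrix}0&b\\b&0\end{smallmatrix}\right)$, where, with $e=e^{i(\theta(s)+\theta(t))}$,
\[
b(s,t)=\frac i{2\pi}\begin{pmatrix}0&1/Z-\bar e/\bar Z\\ 1/\bar Z-e/Z&0\end{pmatrix}=-ik_1(s,t)\,U(s)\sigma_2U(t)^*,\quad U=\begin{pmatrix}e^{-i\theta/2}&0\\0&e^{i\theta/2}\end{pmatrix}.
\]
The matrix $U$ is unitary and of class $C^\gamma$, and $U(s+2\pi)=-U(s)$. In particular $B_\Gamma$ is tame. Take unit vectors $\mathbf e_\pm\in\cc^2$ with $\sigma_2\mathbf e_\pm=\pm\mathbf e_\pm$. With $f$ from Proposition \ref{propsol}, put $g_\pm=(fU\mathbf e_\pm,fU\mathbf e_\pm)$. These are $2\pi$-periodic, they belong to $\DD(B_\Gamma)$, and $\fl_{B_\Gamma}(g_\pm)=\mp2\fl_{i\mathcal K}(f)$. So the flux of $g_+$ is positive and that of $g_-$ is negative.

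\emph{Step 3: flux on the surface.} For $\chi\in C_c^\infty(-2,2)$ let $I_\chi g(s,x_3)=g(s)\chi(x_3)$, extended by zero to $\Sigma$. The operator $I_\chi$ and its adjoint are bounded between the $L^2$ spaces and between the $H^1$ spaces, hence between the spaces $\HH^s$ for $|s|\le1/2$. Fix $\tilde\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $\chi\in C_c^\infty(-1,1)$ be complex valued, and regard it also as a function of $x_3$ on $\rr^3$. Since $I_\chi=\chi I_{\tilde\chi}$,
\[
R:=BI_\chi-I_\chi B_\Gamma=[B,\chi]I_{\tilde\chi}+(\chi BI_{\tilde\chi}-I_\chi B_\Gamma).
\]
The first term is negligible by Lemma \ref{lemS}. The second has the kernel $\varrho(X,Y)+n(X)\varrho(X,Y)n(Y)$, for $X\in\Sigma$ and $Y\in\Gamma$, where
\[
\varrho(X,Y)=\chi(X_3)\int_\rr\phi_*\big(X-(Y,y)\big)(\tilde\chi(y)-1)\,dy .
\]
The function $\varrho$ is smooth on $\rr^3\times\rr^2$, so this term is negligible as well. Hence $I_\chi^*R=I_\chi^*BI_\chi-\|\chi\|_{L^2}^2B_\Gamma$ is negligible and symmetric. It follows that $I_\chi g_\pm\in\DD(B)$ and
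\[
\fl_B(I_\chi g_\pm)=\|\chi\|^2_{L^2}\,\fl_{B_\Gamma}(g_\pm).
\]
As $\chi$ ranges over $C_c^\infty(-1,1)$, the elements $I_\chi g_+$ and $I_\chi g_-$ fill two infinite-dimensional subspaces of $\DD(B)$. The flux is positive definite on the first and negative definite on the second. Proposition \ref{propcrit}(iii) completes the proof.
\end{proof}

Theorems \ref{thmB} and \ref{thmC} prove \eqref{main}. We end with their consequences for the usual smoothness classes.

\begin{corollary}
{\rm(i)} If $\Omega$ is a bounded $C^1$ domain with $|N(x)-N(y)|\le C|x-y|\log(2+|x-y|^{-1})$, in particular if $\Omega$ is of class $C^{1,1}$, then $H_\kappa$ is essentially self-adjoint for every $\kappa\in\rr^3$.

{\rm(ii)} There is a bounded domain, of class $C^{1,a}$ for all $a<1$, on which $H_\kappa$ is self-adjoint when $\sgn(\kappa)\ne4$ and has deficiency indices $(\infty,\infty)$ when $\sgn(\kappa)=4$.
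\end{corollary}

\begin{proof}
A $C^1$ domain satisfies (H1), so Theorem \ref{thmA} covers $\sgn(\kappa)\neq4$. For (i), apply Theorem \ref{thmB} with $\omega(t)=t\log(c+1/t)$. For (ii), apply Theorem \ref{thmC} with $\omega(t)=t\log^2(c+1/t)$. In this case $Z^\omega\subset C^a$ for all $a\in(1/2,1)$, by Lemma \ref{lemZ} for the modulus $t^a$.
\end{proof}

\begin{remark}
The criterion \eqref{main} is exact for the classes $Z^{1,\omega}$, which are defined by second differences. For the smaller classes defined by $|N(x)-N(y)|\le C\omega(|x-y|)$, Osgood's condition is still sufficient, but we do not prove that it is necessary.
\end{remark}

\end{document}
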